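\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assertion}{Assertion}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Local normal forms of Nijenhuis operators \\ via reduction of pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a normal form for an arbitrary Nijenhuis operator near a point where its Jordan type is locally constant, in the smooth, real analytic and complex analytic cases. Neither the sizes of the Jordan blocks nor the kernel distributions are restricted. An operator with one eigenvalue and $m$ Jordan blocks is given by an explicit formula in terms of a function of $m$ variables and a one-parameter family of frames, and we give a criterion for two such operators to be isomorphic. The proof reduces the pencil $L-t\,\mathrm{Id}$ to an $m$-dimensional slice. It also yields a block companion form at singular points, for analytic operators and for smooth operators with real eigenvalues.
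\end{abstract}

\tableofcontents

\section{Introduction}

We work with $C^\infty$, real analytic or complex analytic manifolds, and $\K=\mathbb R$ or $\mathbb C$ is the ground field. A field of endomorphisms $L$ of the tangent bundle is a \textbf{Nijenhuis operator} if its torsion
\[
\mathcal N_L(X,X')=[LX,LX']-L[LX,X']-L[X,LX']+L^2[X,X']
\]
vanishes. Complex structures and recursion operators of bi-Hamiltonian systems are the standard examples.

\begin{definition}
A point is \textbf{algebraically generic} for $L$ if the number of distinct eigenvalues of $L$ and the sizes of the Jordan blocks of each eigenvalue are constant near it. Other points are \textbf{singular}.
\end{definition}

Algebraically generic points form an open dense set. The first problem in the programme of A.\,V.~Bolsinov, A.\,Yu.~Konyaev and V.\,S.~Matveev \cite{BKM1} is to find the form to which a Nijenhuis operator can be brought near almost every point. The question goes back to A.~Nijenhuis \cite{Nij} and J.~Haantjes \cite{Haa}, who treated diagonalizable operators.

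Two results from \cite[Section 3]{BKM1} reduce the problem to the case of one eigenvalue. First, if the characteristic polynomial of $L$ at a point $p$ is a product of two coprime monic factors, then near $p$ the operator is a direct product of two Nijenhuis operators with these characteristic polynomials at $p$. Second, a real Nijenhuis operator without real eigenvalues is a holomorphic Nijenhuis operator for the complex structure $f(L)$, where $f=\pm i$ in the upper and lower half-planes. Isomorphisms respect both constructions. Also, adding a constant to $L$ does not change the torsion. So near an algebraically generic point $p$ we may assume that
\begin{equation}\label{Eq:Gen}
\begin{gathered}
L \text{ has a single eigenvalue } \lambda\in\K, \qquad \lambda(p)=0,\\
\text{and Jordan blocks of constant sizes } k_1,\dots,k_m.
\end{gathered}
\end{equation}
For non-diagonalizable operators the answer is known in the following cases.

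\begin{enumerate}
\item If $\lambda$ is constant, then $L$ has constant coefficients in some coordinates if and only if all the distributions $\Ker(L-\lambda)^j$ are \textit{integrable} (J.~Lehmann-Lejeune \cite{LL}, G.~Thompson \cite{Th}). Examples of E.\,T.~Kobayashi \cite{Kob} show that this condition can fail.

\item The case of \textit{one Jordan block} is treated in \cite{BKM1}. For analytic operators with one block for each eigenvalue, a companion form that is also valid at singular points is found in \cite{BKM3}.

\item F.-J.~Turiel \cite{Tur} found coordinates in which $L$ has affine coefficients near almost every point, provided that there are \textit{enough conservation laws}: each cotangent space must be spanned by the differentials of functions $f$ such that $d(df\circ L)$ vanishes at that point.
\end{enumerate}

To our knowledge, no normal form is known for arbitrary block sizes without an additional integrability assumption. We give one here. Its parameters are the following objects on $\K^m$, with coordinates $y^a$ and $\partial_a=\partial/\partial y^a$.

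\begin{definition}\label{D:Frame}
A \textbf{weighted frame} of type $k=(k_1,\dots,k_m)$ consists of a function $\lambda(y)$ and vector fields $e_1(y,t),\dots,e_m(y,t)$ on $(\K^m,0)$ that depend on a parameter $t\in(\K,0)$. We require that $\lambda(0)=0$, that $e_a(0,t)=\partial_a$, and that in the relations $[e_a,e_b]=\sum_c C_{ab}^c e_c$
\begin{equation}\label{Eq:Div}
C_{ab}^c \text{ is divisible by } (t-\lambda(y))^{k_c-k_a-k_b} \text{ whenever } k_c>k_a+k_b.
\end{equation}
\end{definition}

Put $n=k_1+\dots+k_m$. Take coordinates $x^{a,j}$ on $\K^n$, where $1\le a\le m$ and $0\le j<k_a$, and write $y=(x^{1,0},\dots,x^{m,0})$. Let $\omega^1,\dots,\omega^m$ be the coframe dual to $e_1,\dots,e_m$. Define maps $\varphi_t\colon\K^n\to\K^m$ and $1$-forms on $\K^n$ by
\begin{equation}\label{Eq:Theta}
\varphi_t^a(x)=\sum_{j<k_a}x^{a,j}\,(t-\lambda(y))^j,\qquad
\theta^{a,j}=\frac1{j!}\,\frac{\partial^j}{\partial t^j}\bigl(\varphi_t^*\omega^a\bigr)\Big|_{t=\lambda(y)}.
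\end{equation}
At the origin $\theta^{a,j}=dx^{a,j}$, so the forms $\theta^{a,j}$, $j<k_a$, are a coframe. Let $L$ be the operator that has Jordan form in this coframe:
\begin{equation}\label{Eq:NF}
\theta^{a,j}\circ L=\lambda\,\theta^{a,j}+\theta^{a,j-1},\qquad \theta^{a,-1}=0.
\end{equation}

\begin{theorem}\label{T:Generic}
The following holds in the smooth, real analytic and complex analytic cases.
\begin{enumerate}
\item For every weighted frame, \eqref{Eq:NF} is a Nijenhuis operator.
\item Every Nijenhuis operator that satisfies \eqref{Eq:Gen} has the form \eqref{Eq:NF} in suitable coordinates centred at $p$. The fields $e_a$ can be chosen polynomial in $t$.
\item Two weighted frames of type $k$ give isomorphic germs of operators if and only if some family of diffeomorphisms $g_t$ of $(\K^m,0)$ identifies the modules generated by their vector fields $(t-\lambda)^{k_a}e_a$.
\end{enumerate}
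\end{theorem}

We deduce this from Theorem~\ref{T:Main} in Section~\ref{S:Main}, which covers singular points as well.

Condition \eqref{Eq:Div} is void if $m\le2$ or if $\max k_a\le 2\min k_a$. In general, all the operators \eqref{Eq:NF} can be produced from arbitrary vector fields without solving differential equations (Corollary~\ref{C:Free}). If at most one block is smaller than the largest one, the normal forms near almost every point reduce to a list of three (Corollary~\ref{C:Three}). No such list exists for arbitrary block sizes, since the classification contains that of all distributions (Corollary~\ref{C:Filt}).

\begin{example}
Let $k=(1,1,2)$, $\omega^1=dy^1$, $\omega^2=dy^2$, $\omega^3=dy^3-y^1dy^2$ and $u=x^{3,1}$. For any function $\lambda(y)$ we get the Nijenhuis operator
\[
L=\lambda\,\mathrm{Id}+\frac{\partial}{\partial u}\otimes\left(dy^3-y^1dy^2-u\,d\lambda\right).
\]
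The distribution $\Ker(L-\lambda)$ is not integrable.
\end{example}

\begin{example}
The parameter $t$ cannot be dropped. Let $k=(1,1,3)$ and $\lambda=0$. For a frame independent of $t$, condition \eqref{Eq:Div} makes $\operatorname{span}\{e_1,e_2\}$ integrable, so $L$ is isomorphic to a constant operator. But the coframe $dy^1$, $dy^2$, $dy^3-t\,y^1dy^2$ also satisfies \eqref{Eq:Div}. For it, $\Ker L=\{dy^3=dx^{3,1}-y^1dy^2=0\}$ is not integrable.
\end{example}

\begin{remark}
Our results at singular points have two limitations. Where $L(p)$ is scalar, Theorem~\ref{T:Main} does not lower the number of variables. In the smooth case it does not cover points where non-real eigenvalues reach the real axis. Neither limitation affects Theorem~\ref{T:Generic}.
\end{remark}

\subsection{Conventions and credits}

Passing to the singular member of a pencil is suggested by I.\,K.~Kozlov's proof of local bi-integrability \cite{Koz}. There the singular member $\mathcal A-\lambda(x)\mathcal B$ of a Poisson pencil becomes a Poisson bracket once the eigenvalue is a Casimir function. The pencil is then simplified by repeated quotients along foliations built from such members. We work with the pencil $L-t\,\mathrm{Id}$. We treat $t$ as an independent variable and keep all orders in $t-\lambda(x)$, so that the quotients lose no information (Theorem~\ref{T:Slice}). We then reverse the process by a second reduction (Theorem~\ref{T:Red}), analogous to the bi-Poisson reduction theorem of \cite{Koz}.

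Several other ingredients are known. The involutivity of the image of a Nijenhuis operator is classical, see \cite{KSM}. Theorem~\ref{T:Slice} is a version with a parameter of the splitting theorem for Lie algebroids and singular foliations \cite{DZ,AS}. Recovering a manifold from curves in a family of leaf spaces is the twistor idea, which I.\,M.~Gelfand and I.~Zakharevich used for Poisson pencils \cite{GZ}. For $\lambda=0$ and frames independent of $t$, the module in Theorem~\ref{T:Generic} is the one that defines the tangent groupoid of a filtered manifold \cite{vEY}; related foliations of jet spaces appear in \cite{LM}.

\textbf{Conventions.} All objects are germs unless stated otherwise. Brackets, differentials and pull-backs are taken at fixed $t$. We write $L-t$ for $L-t\,\mathrm{Id}$. A \textit{unit} is a nonvanishing function. ``Almost every point'' refers to an open dense set.

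\section{Commutative algebra}

Let $(W,p)$ be a germ of a manifold of dimension $d$. We denote by $\cO_W$ and $\X_W$ the germs of functions and vector fields, and by $\mathfrak m_p\subset\cO_W$ the maximal ideal. The germs at $(p,0)$ of functions and vector fields on $W$ that depend on $t$ are denoted by $\cO_W^t$ and $\X_W^t$. The germs of functions of $t$ alone form the ring $\cO^t$.

\subsection{Preparation theorem and real roots}

We use two published results. For the first see \cite{Mal}, and for the second see \cite{Bro,PR}.

\begin{theorem}[Weierstrass--Malgrange]\label{T:Prep}
\mbox{}
\begin{enumerate}
\item Let $f\in\cO_W^t$, and let $f(p,t)$ have a zero of finite order $n$ at $t=0$. Then $f$ is a unit times a monic polynomial $\chi\in\cO_W[t]$ with $\chi(p,t)=t^n$.
\item Let $E$ be a finitely generated $\cO_W^t$-module. Any finite set that spans $E/\mathfrak m_pE$ over $\K$ generates $E$ over $\cO_W$.
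\end{enumerate}
\end{theorem}

\begin{theorem}[Bronshtein]\label{T:Bron}
Suppose that a monic polynomial has coefficients that are $C^\infty$ functions on an open subset of $\mathbb R^d$, and that all its roots are real at every point. Then the roots, taken in increasing order, are locally Lipschitz functions.
\end{theorem}

\subsection{Lattices}

\begin{definition}\label{D:Lattice}
A \textbf{lattice of degree} $n$ on $(W,p)$ is an $\cO_W^t$-submodule $\Lambda\subset\X_W^t$ generated by the columns of a $d\times d$ matrix $P(w,t)$ such that $\det P(p,t)$ has a zero of order $n$ at $t=0$. Thus $\det P$ is a unit times a polynomial $\chi$ as in Theorem~\ref{T:Prep}. In the smooth case we also require all roots of $\chi(w,\cdot)$ to be real for $w$ near $p$. A lattice is \textbf{involutive} if $[\Lambda,\Lambda]\subset\Lambda$.
\end{definition}

The reality condition says that $\det P(w,\cdot)$ has $n$ real zeros near $0$, counted with multiplicity. By the Leibniz rule, it suffices to check involutivity on generators. The \textbf{value space} of $\Lambda$ is $\{\xi(p,0)\mid\xi\in\Lambda\}\subset T_pW$.

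\begin{assertion}\label{A:Gen}
Let $\Lambda$ be a lattice of degree $n$. If the determinant of $d$ elements of $\Lambda$, restricted to $w=p$, has a zero of order $n$, then these elements generate $\Lambda$. Moreover, their determinant is a unit times $\det P$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{A:Gen}]
The elements are the columns of a matrix $PA$. Comparing orders gives $\det A(p,0)\ne0$.
\end{proof}

For a lattice $\Lambda$ put
\[
E(\Lambda)=\X_W^t/\Lambda,\qquad
E_p(\Lambda)=E(\Lambda)/\mathfrak m_pE(\Lambda)=(\cO^t)^d/P(p,t)(\cO^t)^d.
\]
The last equality follows from Hadamard's lemma. Vectors independent of $t$ give natural maps $\X_W\to E(\Lambda)$ and $T_pW\to E_p(\Lambda)$.

\begin{lemma}\label{L:Free}
Let $\Lambda$ be a lattice of degree $n$. Then $\dim E_p(\Lambda)=n$ and $t^nE_p(\Lambda)=0$. The $\cO_W$-module $E(\Lambda)$ is free, and any $v_1,\dots,v_n\in\X_W^t$ that give a basis of $E_p(\Lambda)$ give a basis of $E(\Lambda)$.
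\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Free}]
Recall that over a ring of formal power series in one variable, the dimension of the cokernel of a square matrix equals the order of its determinant.
\begin{enumerate}
\item By Cramer's rule $\chi E(\Lambda)=0$, so $t^nE_p(\Lambda)=0$. Hence we may replace $\cO^t$ by $\K[[t]]$ in the formula for $E_p(\Lambda)$, and $\dim E_p(\Lambda)=n$.

\item The elements $v_i$ generate $E(\Lambda)$ over $\cO_W$ by Theorem~\ref{T:Prep}.

\item To prove their independence, consider for $w$ near $p$ the space
\[
\widehat E_w=\bigoplus_{\chi(w,\tau)=0}\mathbb C[[t-\tau]]^d\big/P(w,t)\,\mathbb C[[t-\tau]]^d .
\]
The roots $\tau$ tend to $0$ as $w\to p$. So any given germ has Taylor series at these roots when $w$ is close to $p$: in the smooth case the roots are real, and in the analytic cases the germ extends to complex $t$.

The space $\widehat E_w$ has dimension $n$. It is a quotient of $(\mathbb C[t]/\chi(w,t))^d$, so it is spanned by the vectors $t^j\partial/\partial w^i$ with $j<n$. Modulo $\Lambda$, these finitely many vectors are $\cO_W$-combinations of the $v_i$. Hence the $v_i$ form a basis of $\widehat E_w$ for all $w$ close to $p$. A relation $\sum f_iv_i\in\Lambda$ with $f_i\in\cO_W$ now gives $f_i(w)=0$ for all $w$ close to $p$. \qedhere
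\end{enumerate}
\end{proof}

\section{Nijenhuis operators and lattices}

\subsection{The lattice of an operator}

\begin{definition}
An operator $L$ on $(M,p)$ is \textbf{admissible} if $L(p)$ is nilpotent and, in the smooth case, all eigenvalues of $L$ near $p$ are real. We put $\Lambda_L=(L-t)\X_M^t$.
\end{definition}

\begin{lemma}\label{L:Op}
Let $L$ be admissible and $n=\dim M$.
\begin{enumerate}
\item $\Lambda_L$ is a lattice of degree $n$. The map $T_pM\to E_p(\Lambda_L)$ is an isomorphism that takes $L(p)$ to multiplication by $t$.
\item $\Lambda_L\cap\X_M=0$, and $\Lambda_L$ determines $L$.
\item $L$ is a Nijenhuis operator if and only if $\Lambda_L$ is involutive.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Op}]
The matrix $P=L-t$ satisfies Definition~\ref{D:Lattice}. We have $t^jX\equiv L^jX$ modulo $\Lambda_L$. So $T_pM\to E_p(\Lambda_L)$ is onto, and it is bijective since the dimensions agree. By Lemma~\ref{L:Free} the map $\X_M\to E(\Lambda_L)$ is bijective too. For $X\in\X_M$, the field $LX$ is then the unique element of $\X_M$ congruent to $tX$. Finally, $\mathcal N_{L-t}=\mathcal N_L$, that is,
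\begin{equation}\label{Eq:Tors}
\begin{split}
[(L-t)X,(L-t)X']={}&\mathcal N_L(X,X')\\
&+(L-t)\bigl([LX,X']+[X,LX']-(L+t)[X,X']\bigr).
\end{split}
\end{equation}
For $X,X'\in\X_M$ the torsion does not depend on $t$, so it lies in $\Lambda_L$ only if it is zero.
\end{proof}

\subsection{Constructing new lattices using families of maps}

A \textbf{family of maps} $\phi\colon(W,p)\to(Y,q)$ is a germ $\phi_t(w)$ with $\phi_t(p)=q$ for all $t$. It is a family of submersions (diffeomorphisms) if $\phi_0$ is a submersion (diffeomorphism). Families are composed at fixed $t$. For a lattice $\Lambda$ on $Y$ with generators $\xi_a$, define
\[
\phi^*\Lambda=\Bigl\{X\in\X_W^t \;\Big|\; d\phi_t(X)=\sum_a f_a\,\xi_a(\phi_t(w),t)\ \text{ for some } f_a\in\cO_W^t\Bigr\}.
\]
This module does not depend on the choice of generators.

\begin{lemma}\label{L:Pull}
Let $\Lambda$ be a lattice of degree $n$ on $(Y,q)$, and let $\phi\colon(W,p)\to(Y,q)$ be a family of submersions.
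\begin{enumerate}
\item $\phi^*\Lambda$ is a lattice of degree $n$. It is involutive if $\Lambda$ is.
\item The differential $d\phi_t(p)$ induces an isomorphism of $\cO^t$-modules $E_p(\phi^*\Lambda)\to E_q(\Lambda)$. The value space of $\phi^*\Lambda$ is the preimage under $d\phi_0(p)$ of the value space of $\Lambda$.
\item For any family of maps $\iota$ into $(W,p)$ we have $\iota^*(\phi^*\Lambda)=(\phi\circ\iota)^*\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Pull}]
Complete $y=\phi_t(w)$ to coordinates $(y,u)$ on $W$ that depend on $t$ and are centred at $p$. In these coordinates $\phi^*\Lambda$ is generated by the fields $\xi_a(y,t)$ and $\partial/\partial u^i$. In fixed coordinates, the determinant of these generators is a unit times $\chi(\phi_t(w),t)$, and $\chi(\phi_t(p),t)=t^n$. This gives all the claims except the reality condition in the smooth case.

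To check that condition, write $\chi(y,t)=\prod_{j=1}^n(t-\lambda_j(y))$. The functions $\lambda_j$ vanish at $q$, and by Theorem~\ref{T:Bron} we can take them Lipschitz. Fix a small $\varepsilon>0$. As $w\to p$, the curve $t\mapsto\phi_t(w)$ tends to the constant curve $q$ in $C^1[-\varepsilon,\varepsilon]$. So for $w$ close to $p$, the function $t\mapsto\lambda_j(\phi_t(w))$ maps $[-\varepsilon,\varepsilon]$ to itself with Lipschitz constant at most $1/2$. Its fixed point $\tau_j(w)$ tends to $0$ as $w\to p$, and
\[
\tfrac12|t-\tau_j|\le|t-\lambda_j(\phi_t(w))|\le\tfrac32|t-\tau_j|.
\]
Multiplying over $j$, we see that $\chi(\phi_t(w),t)$ has the $n$ real zeros $\tau_1,\dots,\tau_n$, counted with multiplicity.
\end{proof}

\section{Reduction}

There are two reductions. The first one uses vector fields that depend on $t$, and takes the lattice of an operator to a slice. The second one uses vector fields independent of $t$, and produces an operator from a lattice.

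\subsection{Reduction to a slice}

\begin{theorem}\label{T:Slice}
Let $\Lambda$ be an involutive lattice on $(W,p)$ with value space $V$. Let $\iota\colon Y\to W$ be a submanifold through $p$ with $T_pY\oplus V=T_pW$. Then $\iota^*\Lambda$ is an involutive lattice of the same degree, and $\Lambda=\rho^*(\iota^*\Lambda)$ for a family of submersions $\rho\colon W\to Y$ with $\rho\circ\iota=\mathrm{id}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:Slice}]
We use induction on $\dim V$. If $V=0$, then $Y=W$. Otherwise choose a hypersurface $H\supset Y$. Since $T_pY+V=T_pW$, there is a field $\xi\in\Lambda$ with $\xi(p,0)\notin T_pH$.
\begin{enumerate}
\item Straighten $\xi$ for each $t$, starting from $H$. We get coordinates $(y,u)$ that depend on $t$, in which $\xi=\partial_u$ and $H=\{u=0\}$. The projection $\rho^1\colon(y,u)\mapsto y$ is a family of submersions onto $H$ that is the identity on $H$.

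\item Expand $\xi$ in the generators of $\Lambda$. Since $\xi(p,0)\ne0$, one of the coefficients is a unit, and we replace the corresponding generator by $\xi$. Subtracting multiples of $\xi$, we remove the $\partial_u$-components of the other $d-1$ generators. They are now the columns of a square matrix $Q(y,u,t)$.

\item The brackets of $\partial_u$ with these columns lie in $\Lambda$ and have no $\partial_u$-component. So $\partial_uQ=QC$ for some matrix $C$. Let $G$ solve $\partial_uG=-CG$ with $G|_{u=0}=\mathrm{Id}$. Then $\partial_u(QG)=0$, and $QG=Q(y,0,t)$. Thus $\Lambda$ is generated by $\partial_u$ and the columns of $Q(y,0,t)$.

\item These columns generate a module $\Lambda^1$ on $H$. Their determinant is a unit times $\det P|_H$, so $\Lambda^1$ is a lattice of the same degree, and $\Lambda=(\rho^1)^*\Lambda^1$. Setting $u=0$ in the bracket relations shows that $\Lambda^1$ is involutive. Its value space is $V\cap T_pH$, which is a complement to $T_pY$ in $T_pH$.
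\end{enumerate}
By induction and Lemma~\ref{L:Pull}, we have $\Lambda=\rho^*\Lambda'$, where $\Lambda'$ is an involutive lattice of the same degree on $Y$ and $\rho\circ\iota=\mathrm{id}$. The same lemma gives $\iota^*\Lambda=(\rho\circ\iota)^*\Lambda'=\Lambda'$.
\end{proof}

\subsection{Reduction to a Nijenhuis operator}

\begin{theorem}\label{T:Red}
Let $\Lambda$ be an involutive lattice of degree $n$ on $(W,p)$, and suppose that $T_pW\to E_p(\Lambda)$ is onto. Then there are a submersion $\pi\colon W\to M$ independent of $t$, with $\dim M=n$, and an admissible Nijenhuis operator $L$ on $M$ such that
\[
\Lambda=\pi^*\Lambda_L,\qquad \Ker d\pi(p)=\Ker\bigl(T_pW\to E_p(\Lambda)\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:Red}]
\mbox{}
\begin{enumerate}
\item By Lemma~\ref{L:Free}, $\X_W\to E(\Lambda)$ is a surjection of free $\cO_W$-modules. Its kernel $\Lambda\cap\X_W$ is therefore the module of sections of a distribution of corank $n$. This kernel is closed under brackets. By the Frobenius theorem there are coordinates $(x,u)$, independent of $t$, in which it is generated by the fields $\partial/\partial u^l$. Put $\pi(x,u)=x$. The fields $\partial/\partial x^1,\dots,\partial/\partial x^n$ give a basis of $E(\Lambda)$.

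\item Hence there are unique functions $L_i^j(x,u)$ such that
\[
\zeta_i=\sum_jL_i^j\frac{\partial}{\partial x^j}-t\frac{\partial}{\partial x^i}\in\Lambda .
\]
The bracket of $\partial/\partial u^l$ with $\zeta_i$ lies in $\Lambda$ and equals $\sum_j(\partial L_i^j/\partial u^l)\,\partial/\partial x^j$. By the basis property it vanishes. So $L=L(x)$ is an operator on the quotient $M$.

\item Apply \eqref{Eq:Tors} to $\partial/\partial x^i$ and $\partial/\partial x^j$. The left side is $[\zeta_i,\zeta_j]$, and the last term is a combination of $\zeta_1,\dots,\zeta_n$. So the torsion lies in $\Lambda$. It is an $\cO_W$-combination of $\partial/\partial x^1,\dots,\partial/\partial x^n$, and hence it is zero.

\item At $\pi(p)$ the operator $L$ represents multiplication by $t$ on $E_p(\Lambda)$, so it is nilpotent. By Assertion~\ref{A:Gen}, the fields $\zeta_i$ and $\partial/\partial u^l$ generate $\Lambda$, and $\det(L-t)$ is a unit times $\det P$. Therefore $L$ is admissible and $\Lambda=\pi^*\Lambda_L$. \qedhere
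\end{enumerate}
\end{proof}

The next statement turns an equivalence that depends on $t$ into an ordinary change of coordinates.

\begin{corollary}\label{C:Unique}
Let $\Lambda$ be an involutive lattice on $(\K^m,0)$. For $i=1,2$, let $L_i$ be an admissible operator on $(M_i,p_i)$, and let $\phi^i\colon(M_i,p_i)\to(\K^m,0)$ be a family of submersions with $(\phi^i)^*\Lambda=\Lambda_{L_i}$. Then the germs $L_1$ and $L_2$ are isomorphic.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:Unique}]
On $W=M_1\times M_2$, with $p=(p_1,p_2)$, consider the family of submersions
\[
\psi_t(w_1,w_2)=\phi^1_t(w_1)+\phi^2_t(w_2).
\]
Let $\iota_i\colon M_i\to W$ be the inclusions through $p$, so that $\psi\circ\iota_i=\phi^i$. By Lemmas~\ref{L:Op} and \ref{L:Pull}, the map
\[
T_pW\to E_p(\psi^*\Lambda)\cong E_0(\Lambda)
\]
restricts to an isomorphism on each $T_{p_i}M_i$. Theorem~\ref{T:Red} gives $\psi^*\Lambda=\pi^*\Lambda_L$, and shows that $f_i=\pi\circ\iota_i$ are diffeomorphisms. By Lemma~\ref{L:Pull},
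\[
\Lambda_{L_i}=\iota_i^*(\psi^*\Lambda)=\iota_i^*(\pi^*\Lambda_L)=f_i^*\Lambda_L=\Lambda_{f_i^*L}.
\]
Hence $L_i=f_i^*L$ by Lemma~\ref{L:Op}.
\end{proof}

\section{Main theorem}\label{S:Main}

In this section the base point may be singular. Fix positive integers $k=(k_1,\dots,k_m)$ with sum $n$.

\begin{definition}
A lattice on $(\K^m,0)$ has \textbf{type} $k$ if it has generators $\xi_1,\dots,\xi_m$ with $\xi_a(0,t)=t^{k_a}\partial_a$. Lattices $\Lambda$ and $\Lambda'$ are \textbf{equivalent} if $\Lambda=g^*\Lambda'$ for a family of diffeomorphisms $g$.
\end{definition}

We write $\partial_{a,j}=\partial/\partial x^{a,j}$, and define a family $\gamma\colon(\K^n,0)\to(\K^m,0)$ by
\[
\gamma_t^a(x)=\sum_{j<k_a}x^{a,j}t^j.
\]
Sums over $b,j$ below run over $1\le b\le m$ and $0\le j<k_b$.

\begin{theorem}\label{T:Main}
The following holds in the smooth, real analytic and complex analytic cases.
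\begin{enumerate}
\item For every involutive lattice $\Lambda$ of type $k$ there is a unique admissible Nijenhuis operator $L=L_\Lambda$ on $(\K^n,0)$ with $\Lambda_L=\gamma^*\Lambda$. Its Jordan blocks at the origin have sizes $k_1,\dots,k_m$. It has the block companion form
\begin{equation}\label{Eq:Comp}
L\partial_{a,j}=\partial_{a,j+1}\quad(j<k_a-1),\qquad
L\partial_{a,k_a-1}=\sum_{b,j}R_a^{b,j}(x)\,\partial_{b,j}.
\end{equation}
Here $R_a^{b,j}$ are the unique functions for which $t^{k_a}\partial_a-\sum_{b,j}R_a^{b,j}(x)\,t^j\partial_b$ lies in the module generated by the vectors $\xi_c(\gamma_t(x),t)$.

\item Every admissible Nijenhuis operator whose Jordan blocks at the base point have sizes $k_1,\dots,k_m$ is isomorphic to some $L_\Lambda$.

\item The germs $L_\Lambda$ and $L_{\Lambda'}$ are isomorphic if and only if $\Lambda$ and $\Lambda'$ are equivalent.
\end{enumerate}
\end{theorem}

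\subsection{Proof of Theorem~\ref{T:Main}}\label{S:ProofMain}

\begin{enumerate}
\item \textit{A lattice gives an operator.} We have $d\gamma_t(\partial_{a,j})=t^j\partial_a$. These vectors form a basis of $E_0(\Lambda)=\bigoplus_a\cO^t/(t^{k_a})$. By Lemma~\ref{L:Pull}, $\gamma^*\Lambda$ is an involutive lattice and $T_0\K^n\to E_0(\gamma^*\Lambda)$ is an isomorphism. So the map $\pi$ in Theorem~\ref{T:Red} is a diffeomorphism, and $\gamma^*\Lambda=\Lambda_L$ for an admissible Nijenhuis operator $L$ on $\K^n$.

Uniqueness and the Jordan type at the origin follow from Lemma~\ref{L:Op}. By the same lemma, $L\partial_{a,j}$ is the unique field independent of $t$ that is congruent to $t\partial_{a,j}$ modulo $\gamma^*\Lambda$. Applying $d\gamma_t$ gives \eqref{Eq:Comp}.

\item \textit{An operator gives a lattice.} Let $L$ be an admissible Nijenhuis operator on $(M,p)$. Choose generators $v_1,\dots,v_m\in T_pM$ of its Jordan chains. Thus $L^{k_a}v_a=0$, and the vectors $L^jv_a$, $j<k_a$, form a basis. Choose an embedding $\iota\colon(\K^m,0)\to(M,p)$ with $d\iota(\partial_a)=v_a$ at the origin, and identify $\K^m$ with its image $Y$.

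The value space of $\Lambda_L$ is $\operatorname{Im}L(p)$, which is a complement to $T_pY$. By Theorem~\ref{T:Slice}, $\Lambda=\iota^*\Lambda_L$ is an involutive lattice of degree $n$, and $\Lambda_L=\rho^*\Lambda$. The vectors $L^j\partial_b$, $j<k_b$, form a frame of $TM$ along $Y$. So
\[
L^{k_a}\partial_a=\sum_{b,j}r_a^{b,j}(y)\,L^j\partial_b,\qquad r_a^{b,j}(0)=0.
\]
Since $t^j\partial_b\equiv L^j\partial_b$ modulo the image of $L-t$, the fields
\begin{equation}\label{Eq:Xi}
\xi_a=t^{k_a}\partial_a-\sum_{b,j}r_a^{b,j}(y)\,t^j\partial_b
\end{equation}
lie in $\Lambda$. They generate it by Assertion~\ref{A:Gen}. Thus $\Lambda$ has type $k$. Corollary~\ref{C:Unique}, applied to $\rho$ and $\gamma$, gives $L\cong L_\Lambda$.

\item \textit{Equivalent lattices give isomorphic operators.} If $\Lambda=g^*\Lambda'$, then $(g\circ\gamma)^*\Lambda'=\gamma^*\Lambda$. Apply Corollary~\ref{C:Unique} to $\Lambda'$ and the families $g\circ\gamma$ and $\gamma$.

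\item \textit{Isomorphic operators have equivalent lattices.} Suppose that $L_\Lambda=f^*L_{\Lambda'}$. Then $\gamma^*\Lambda=(\gamma\circ f)^*\Lambda'$. The value spaces of $\Lambda$ and $\Lambda'$ are zero. So by Lemma~\ref{L:Pull} the differentials of $\gamma_0$ and $\gamma_0\circ f$ at the origin have the same kernel. Embed $\K^m$ by the map $\iota$ given by $x^{a,0}=y^a$ and $x^{a,j}=0$ for $j>0$. Then $\gamma\circ\iota=\mathrm{id}$, so the image of $d\iota$ is a complement to this kernel. Hence $g=\gamma\circ f\circ\iota$ is a family of diffeomorphisms, and $\Lambda=\iota^*(\gamma^*\Lambda)=g^*\Lambda'$. \qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{T:Generic}}

Put $z=t-\lambda(y)$. For any vector fields $v,w$ and integers $i,j\ge1$,
\begin{equation}\label{Eq:Br}
[z^iv,z^jw]=z^{i+j}[v,w]+j\,z^{i-1}v(z)\cdot z^jw-i\,z^{j-1}w(z)\cdot z^iv .
\end{equation}

\begin{enumerate}
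\item \textit{Condition \eqref{Eq:Div} means involutivity.} Let $\lambda(0)=0$ and $e_a(0,t)=\partial_a$. The determinant of the fields $z^{k_a}e_a$ is a unit times $z^n$, so they generate a lattice $\Lambda$ of type $k$. By \eqref{Eq:Br}, $\Lambda$ is involutive if and only if $z^{k_a+k_b}[e_a,e_b]\in\Lambda$ for all $a,b$. This says that $z^{k_c}$ divides $z^{k_a+k_b}C_{ab}^c$, which is \eqref{Eq:Div}.

\item \textit{The operator of a weighted frame is \eqref{Eq:NF}.} The family $\varphi$ from \eqref{Eq:Theta} satisfies $\varphi_t(0)=0$ and $d\varphi_t(0)=d\gamma_t(0)$. As in Step~1 of Section~\ref{S:ProofMain}, we get $\varphi^*\Lambda=\Lambda_L$ for an admissible Nijenhuis operator $L$. By Corollary~\ref{C:Unique}, $L\cong L_\Lambda$.

On $\K^n$ put $s=t-\lambda(y)$. The function $t-\lambda(\varphi_t(x))$ vanishes for $s=0$ and equals $t$ for $x=0$. So it is a unit times $s$. Hence a field $X$ lies in $\varphi^*\Lambda$ if and only if $s^{k_a}$ divides $(\varphi_t^*\omega^a)(X)$ for each $a$. By Taylor's formula,
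\[
\varphi_t^*\omega^a\equiv\sum_{j<k_a}s^j\theta^{a,j}\pmod{s^{k_a}}.
\]
Evaluate this form on $(L-t)X=(L-\lambda)X-sX$, with $X$ independent of $t$. The vanishing of the coefficient of $s^j$ is exactly \eqref{Eq:NF}. This proves part~1 of the theorem. Part~3 now follows from part~3 of Theorem~\ref{T:Main}.

\item \textit{Every operator comes from a weighted frame.} Let $L$ be a Nijenhuis operator that satisfies \eqref{Eq:Gen}. It is admissible, and $\lambda=\frac1n\operatorname{tr}L$. Put $S=L-\lambda$. Take $v_a$, $Y$ and $\Lambda$ as in Step~2 of Section~\ref{S:ProofMain}. The ranks of the powers of $S$ are constant, so each $v_a$ extends to a section of $\Ker S^{k_a}$. Along $Y$ write
\[
v_a=\sum_{b,j}h_a^{b,j}(y)\,S^j\partial_b,\qquad\text{and put}\qquad e_a=\sum_{b,j}h_a^{b,j}(y)\,z^j\partial_b .
\]
Then $e_a(0,t)=\partial_a$. Since $S-z=L-t$, we have $z^{k_a}e_a\equiv S^{k_a}v_a=0$ modulo the image of $L-t$. So the fields $z^{k_a}e_a$ lie in $\Lambda$, and they generate it by Assertion~\ref{A:Gen}. By Step~1, $\lambda|_Y$ and the fields $e_a$ form a weighted frame. By Step~2, $L\cong L_\Lambda$ is isomorphic to the operator \eqref{Eq:NF}. This proves part~2. \qed
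\end{enumerate}

\subsection{Consequences}

We first show how to satisfy \eqref{Eq:Div} using arbitrary functions.

\begin{corollary}\label{C:Free}
On an open set $U\subset\K^m$ take any function $\lambda$ and any vector fields $v_1,\dots,v_r$ polynomial in $t$. Fix $N\ge1$ and put $z=t-\lambda$. Let $\Lambda$ be generated by the fields $z^N\partial_a$ and $z^lv$, where $1\le l<N$ and $v$ runs over the commutators of length $l$ of $v_1,\dots,v_r$.

For almost every $y_0\in U$, the germ of $\Lambda$ at $(y_0,\lambda(y_0))$ is the lattice of a weighted frame, after a shift of $t$ and an affine change of $y$ depending on $t$. Every Nijenhuis operator that satisfies \eqref{Eq:Gen} is obtained from a germ of such a module.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:Free}]
The module $\Lambda$ is involutive by \eqref{Eq:Br}. Expand the matrix of its generators in powers of $z$. Let $l$ be the least exponent for which some coefficient is not identically zero on $U$, so that $1\le l\le N$. Shrink $U$ so that this coefficient has no zeros. The corresponding entry is then a unit times $z^l$ and divides all the entries. Row and column operations split it off. The module of the remaining columns again contains all multiples of $z^N$, so we can repeat the step. In the end $\Lambda$ is generated by fields $z^{k_a}e_a$, where $e_a$ is a frame. We could start from any open subset of $U$, so this holds near almost every point.

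After the shift of $t$, an affine change of $y$ gives $y_0=0$ and $e_a(0,t)=\partial_a$. By Theorem~\ref{T:Prep}, it turns $z$ into a unit times $t-\tilde\lambda(y)$. Involutivity gives \eqref{Eq:Div}.

Conversely, take a weighted frame polynomial in $t$, and put $v_a=z^{k_a-1}e_a$ and $N=\max k_a$. By \eqref{Eq:Br} and induction on $l$, all the fields $z^lv$ lie in the lattice of this frame. So the construction returns that lattice.
\end{proof}

The next statement covers, in particular, all operators with two Jordan blocks.

\begin{corollary}\label{C:Three}
Let $L$ be a Nijenhuis operator that satisfies \eqref{Eq:Gen} with $k_1=\dots=k_{m-1}\ge k_m$. Near almost every point, after subtracting a constant, $L$ has the form \eqref{Eq:NF} with
\begin{equation}\label{Eq:Three}
\theta^{a,j}=dx^{a,j}-(j+1)\,x^{a,j+1}d\lambda,\qquad x^{a,k_a}=0,
\end{equation}
and with $\lambda=0$, $\lambda=x^{1,0}$ or $\lambda=x^{m,0}$.
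\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:Three}]
Consider the form $d\lambda$ and its restriction to $\Ker(L-\lambda)^{k_m}$. Near almost every point, each of them is either nowhere zero or identically zero. Take such a point as the base point.

The lattice is generated by $z^{k_1}\X^t$ and $z^{k_m}e_m$. A family of diffeomorphisms straightens $e_m$ to $\partial_m$, and changes $z$ to a unit times a function of the same form. So we may take $e_a=\partial_a$, and \eqref{Eq:Theta} becomes \eqref{Eq:Three}.

If $k_m=k_1$, any change of the coordinates $y$ is allowed, and we get $\lambda=0$ or $\lambda=y^m$. Let $k_m<k_1$. Then changes that preserve the direction of $\partial_m$ are allowed. By \eqref{Eq:Three}, $d\lambda$ is a unit times $\sum_a(\partial_a\lambda)\,\theta^{a,0}$. So its restriction to $\Ker(L-\lambda)^{k_m}$ vanishes exactly where $\partial_m\lambda=0$. If $\partial_m\lambda\ne0$, take $\lambda$ as $y^m$. If $\partial_m\lambda\equiv0$ and $d\lambda\ne0$, take $\lambda$ as $y^1$. Otherwise $\lambda=0$.
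\end{proof}

A \textbf{filtered manifold} is a manifold $Y$ with subbundles $F_1\subset F_2\subset\cdots$ such that $F_j=TY$ for large $j$ and $[F_i,F_j]\subset F_{i+j}$. Choose a frame $e_a$ and weights $k_a$ such that $F_j=\operatorname{span}\{e_a\mid k_a\le j\}$. In coordinates with $e_a(0)=\partial_a$, this is a weighted frame with $\lambda=0$. It defines a nilpotent Nijenhuis operator $L_F$.

\begin{corollary}\label{C:Filt}
The germs $L_F$ and $L_{F'}$ are isomorphic if and only if the germs of the filtered manifolds are isomorphic. In particular, the local classification of Nijenhuis operators of constant rank with $L^2=0$ contains the local classification of all distributions of constant rank.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:Filt}]
The lattice $\Lambda$ is generated by the fields $t^jv$, where $v$ is a section of $F_j$. So isomorphic filtrations have equivalent lattices. Conversely, $F_j$ is spanned by the fields $v(y,0)$ such that $t^jv(y,t)\in\Lambda$. So if $g_t$ identifies the lattices, then $g_0$ identifies the filtrations. Now apply part~3 of Theorem~\ref{T:Generic}. For a distribution $D$, take $F_1=D$ and $F_2=TY$.
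\end{proof}

Finally, consider one Jordan block at a possibly singular point. In the analytic case the companion form below is due to \cite{BKM3}, where the singular points in dimension two are also classified. We add the smooth case with real eigenvalues, and an isomorphism criterion in every dimension.

\begin{corollary}\label{C:Reg}
Let $L$ be an admissible Nijenhuis operator such that $L(p)$ is one Jordan block. Then $L$ has the companion form \eqref{Eq:Comp} in suitable coordinates. Let $\chi(y,t)$ be the restriction of $\det(t-L)$ to a curve through $p$ transversal to $\operatorname{Im}L(p)$. Two such germs are isomorphic if and only if $\chi(y,t)$ is a unit times $\chi'(g_t(y),t)$ for a family of diffeomorphisms $g_t$ of $(\K,0)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:Reg}]
The tangent vector of the curve generates the Jordan chain. By the Cayley--Hamilton theorem, the generator \eqref{Eq:Xi} is $\chi(y,t)\,\partial/\partial y$. Apply Theorem~\ref{T:Main} with $m=1$.
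\end{proof}

\end{document}
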